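\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\pwf}{\mathrm{pwf}}
\newcommand{\rpwf}{\operatorname{rep}^{\mathrm{pwf}}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\wdim}{w.dim}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{notation}[lemma]{Notation}
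\newtheorem{construction}[lemma]{Construction}

\title[Global Dimension of Pointwise Finite-Dimensional Representations]{Global Dimension of Pointwise Finite-Dimensional Representations: Thread Quivers and Products of Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Paquette, Rock, and Y{\i}ld{\i}r{\i}m that the pointwise finite-dimensional representations of any thread quiver form a hereditary category.
We then turn to several parameters.
The pointwise finite-dimensional representations of $\R\times\Q$ have global dimension two, but those of $\R\times\R$ have nonzero Yoneda extensions in every degree.
We conclude by computing the global dimension for a product of $n$ Borel subsets of the line, each with at least two points: it is $n$ if at most one factor is uncountable and is infinite otherwise.
\end{abstract}

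\maketitle

\section{Introduction}

\subsection{History}
Pointwise finite-dimensional representations are a standard setting for persistence theory.
Crawley-Boevey showed in \cite{CB} that over $\R$ they are direct sums of interval representations.
Botnan and Crawley-Boevey showed in \cite{BCB} that over any small category they are direct sums of indecomposables.
They form an abelian category, but it need not have enough projectives or injectives, so its homological algebra is done with Yoneda extensions.

Several categories of one-parameter representations are known to be hereditary.
Berg and van Roosmalen introduced thread quivers in \cite{BvR} in their study of hereditary categories with Serre duality.
Igusa, Rock, and Todorov proved in \cite{IRT} that the finitely generated representations of a continuous quiver of type $A$ have global dimension one.
In \cite{PRY}, Paquette, Rock, and Y{\i}ld{\i}r{\i}m allowed each arrow of an arbitrary quiver to be threaded by an arbitrary totally ordered set.
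They proved that the quasi noise free representations are always hereditary, and that the pointwise finite-dimensional representations are hereditary when the path category is left or right $Q$-bounded.
They conjectured that the boundedness hypothesis can be removed.

In several parameters, Bubenik and Mili\'cevi\'c studied the homological algebra of the category of all representations in \cite{BM}.
Miller constructed finite resolutions of tame representations in \cite{Miller}.
We are not aware of an earlier computation of the global dimension of the pointwise finite-dimensional representations of $\R^n$ for any $n\geq 2$.

\subsection{Contributions}
Throughout, $k$ is an arbitrary field and $\rpwf\C$ is the category of pointwise finite-dimensional representations of $\C$.
Our first result is the conjecture from \cite{PRY}.

\begin{theorem}(Theorem \ref{thm:thread} and Corollary \ref{cor:posets})
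If $\C$ is the path category of any thread quiver then $\rpwf\C$ is hereditary.
If $P$ is a poset then $\rpwf P$ is hereditary if and only if every closed interval of $P$ is totally ordered.
\end{theorem}

The proof is short.
It combines two classical tools, the duality between $\Ext$ and $\Tor$ and the comparison of $\Ext^2$ with that of an ambient category, and it uses no classification of representations.

The same duality shows that $\Ext^{n+1}$ between pointwise finite-dimensional representations of $\R^n$ vanishes in the category of \emph{all} representations.
One would therefore expect $\rpwf\R^n$ to have global dimension $n$.
This fails for every $n\geq 2$.

\begin{theorem}(Theorem \ref{thm:square} and Corollary \ref{cor:contains square})
Let $P$ be a poset with a subposet isomorphic to $[0,1]^2$.
Then there are $M$ and $N$ in $\rpwf P$ with a nonzero Yoneda $m$-extension of $M$ by $N$ in $\rpwf P$ for every $m\geq 2$.
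\end{theorem}

The extensions are built on staircases.
To trivialize the extension on one staircase we need a representation that is large everywhere on one of several holes beside it.
We put a smaller staircase with a larger multiplicity in every hole and repeat.
Any trivialization is then infinite-dimensional at some point.

This cannot be arranged when only one parameter is uncountable.
We prove that adding countable parameters preserves the agreement between the two kinds of $\Ext$ (Theorem \ref{thm:countable}).
Together these results give the following classification.

\begin{theorem}(Theorems \ref{thm:classification} and \ref{thm:derived})
Let $T_1,\dots,T_n$ be Borel subsets of $\R$, each with at least two points, and let $P=T_1\times\cdots\times T_n$.
\begin{enumerate}
\item If at most one $T_i$ is uncountable then $\gldim\rpwf P=n$.
Moreover, $\mathcal D^b(\rpwf P)$ is equivalent to the category of bounded complexes with pointwise finite-dimensional cohomology.
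\item Otherwise $\gldim\rpwf P=\infty$.
Moreover, some two-term complex with pointwise finite-dimensional cohomology is not isomorphic in the derived category to any complex in $\rpwf P$.
\end{enumerate}
\end{theorem}

\subsection{Future Work}
Part (1) of the classification holds for arbitrary totally ordered sets, but part (2) uses a copy of $[0,1]$ in two of the factors.
We do not know the global dimension for $\omega_1\times\omega_1$, or for the square of an uncountable set of reals that contains no copy of $[0,1]$.
Our staircases also have unbounded multiplicities, and we do not know what happens for representations of $\R^2$ of bounded pointwise dimension.

\section{Representations and Extensions}
In this section we fix notation and collect the standard facts that we need.
We refer to \cite{Mitchell} for homological algebra over small categories.

\subsection{Representations}
Let $\C$ be a small $k$-linear category.

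\begin{definition}
A \underline{representation} of $\C$ is a $k$-linear functor $M$ from $\C$ to vector spaces.
It is \underline{pointwise finite-dimensional}, or \underline{pwf}, if $\dim M(x)<\infty$ for each object $x$.
We write $\Rep\C$ for the category of all representations and $\rpwf\C$ for the full subcategory of pwf representations.
\end{definition}

The subcategory $\rpwf\C$ is closed under subobjects, quotients, and extensions.
We write $P_x=\C(x,-)$ for the projective representation at $x$ and $D=\Hom_k(-,k)$.

\begin{notation}
A poset $P$ is identified with its $k$-linear incidence category, and subposets carry the induced order.
If $R\subset P$ is convex, $k_R$ is the representation that is $k$ on $R$ and $0$ elsewhere, with identity maps between comparable points of $R$.
\end{notation}

\begin{definition}
The \underline{weak dimension} $\wdim\C$ is the supremum of the $i$ such that $\Tor_i^{\C}(L,M)\neq 0$ for some $L$ in $\Rep\C^{\rm op}$ and $M$ in $\Rep\C$.
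\end{definition}

The following duality is \cite[VI.5.1]{CE}.

\begin{lemma}\label{lem:duality}
There is an isomorphism $\Ext^i_{\C}(M,DL)\cong D\Tor_i^{\C}(L,M)$ for all $M$ in $\Rep\C$ and $L$ in $\Rep\C^{\rm op}$.
In particular, if $N$ is pwf and $i>\wdim\C$ then $\Ext^i_{\C}(M,N)=0$.
\end{lemma}
\begin{proof}
Apply the adjunction $\Hom_\C(-,DL)\cong D(L\otimes_\C -)$ to a projective resolution of $M$ and take cohomology.
If $N$ is pwf then $N\cong D(DN)$.
\end{proof}

\subsection{Two Kinds of Ext}
For pwf representations $M$ and $N$, let $\Ext^i_{\pwf}(M,N)$ be the Yoneda $\Ext$ group in $\rpwf\C$.
We keep $\Ext^i_\C$ for the group in $\Rep\C$.
The inclusion induces maps
\[ \theta^i:\Ext^i_\pwf(M,N)\longrightarrow\Ext^i_\C(M,N) \]
that commute with the connecting maps of long exact sequences.
They are bijective for $i=0,1$.

\begin{definition}
The \underline{global dimension} $\gldim\rpwf\C$ is the supremum of the $i$ such that $\Ext^i_\pwf\neq 0$.
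The category is \underline{hereditary} if its global dimension is at most $1$.
Following \cite{CM}, we say $\rpwf\C$ is \underline{extension full} if $\theta^i$ is bijective for all $i$, $M$, and $N$.
\end{definition}

The next lemma is well known; compare \cite{Oort} and \cite[3.1.16]{BBD}.
We include the proof since both parts are used below.

\begin{lemma}\label{lem:comparison}
The following hold.
\begin{enumerate}
\item If $j\geq 1$ and $\theta^j$ is bijective for all pairs, then $\theta^{j+1}$ is injective for all pairs.
\item $\rpwf\C$ is extension full if and only if, for all pwf $M,N$, all $i\geq 2$, and all $\xi\in\Ext^i_\C(M,N)$, there is an epimorphism $f:X\to M$ with $X$ pwf and $f^*\xi=0$.
In that case such an $f$ also exists for $i=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\xi\in\Ext^{j+1}_\pwf(M,N)$ with $\theta\xi=0$.
Write $\xi=\delta\eta$, where $\delta$ is the connecting map of an exact sequence $0\to K\to X\to M\to 0$ in $\rpwf\C$ and $\eta\in\Ext^j_\pwf(K,N)$.
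Since $\delta\theta\eta=0$, the class $\theta\eta$ is the restriction of a class in $\Ext^j_\C(X,N)$.
That class is $\theta\zeta$ for some $\zeta$.
By injectivity of $\theta^j$, the class $\eta$ is the restriction of $\zeta$, and so $\xi=0$.

(2) A Yoneda extension in $\rpwf\C$ of positive degree is killed by pulling back along its last map.
This proves necessity and the last sentence.
Conversely, suppose the condition holds and $\theta^j$ is bijective for some $j\geq 1$.
Then $\theta^{j+1}$ is injective by (1).
Given $\xi\in\Ext^{j+1}_\C(M,N)$, choose $f$ with $f^*\xi=0$ and let $K=\ker f$.
Then $\xi=\delta\theta\eta=\theta\delta\eta$ for some $\eta\in\Ext^j_\pwf(K,N)$.
Thus $\theta^{j+1}$ is bijective, and we conclude by induction.
\end{proof}

We also need the usual description of the zero class.

\begin{lemma}\label{lem:zero class}
Let $m\geq2$ and suppose $0\to N\to E_{m-1}\to\cdots\to E_0\to M\to 0$ represents $0$ in $\Ext^m_\pwf(M,N)$.
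Then there is an exact sequence
\[ 0\to N\xrightarrow{\ \iota\ } X_{m-1}\xrightarrow{\ \partial\ }\cdots\xrightarrow{\ \partial\ } X_0\xrightarrow{\ \partial\ } M\to 0 \]
in $\rpwf\C$ with
\begin{enumerate}
\item a morphism of sequences $(g_i:X_i\to E_i)$ that is the identity on $M$ and $N$, and
\item a map $\rho:X_{m-1}\to N$ such that $\rho\iota=1_N$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \cite[Tag 06XU]{Stacks}, two $m$-extensions in an abelian category have the same class if and only if a third $m$-extension maps to both of them by the identity on the end terms.
Apply this to the given sequence and to the trivial $m$-extension, whose first map is $1_N$.
\end{proof}

\section{Hereditary Categories}
In this section we prove the conjecture from \cite{PRY} and then characterize the posets whose pwf representations are hereditary.

\subsection{Weak Dimension One}

\begin{proposition}\label{prop:wdim one}
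If $\wdim\C\leq 1$ then $\rpwf\C$ is extension full and hereditary.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:duality}, $\Ext^i_\C(M,N)=0$ for $i\geq2$ and pwf $M,N$.
So the condition in Lemma \ref{lem:comparison}(2) holds with $f=1_M$.
Hence $\Ext^i_\pwf(M,N)\cong\Ext^i_\C(M,N)=0$ for $i\geq 2$.
\end{proof}

\begin{lemma}\label{lem:union}
Suppose $\C$ is a directed union of full subcategories $\C_\lambda$ with $\wdim\C_\lambda\leq n$.
Then $\wdim\C\leq n$.
\end{lemma}
\begin{proof}
The group $\Tor^\C_i(L,M)$ is the homology of the bar complex, whose $i$th term is
\[ \bigoplus_{x_0,\dots,x_i} L(x_i)\otimes\C(x_{i-1},x_i)\otimes\cdots\otimes\C(x_0,x_1)\otimes M(x_0). \]
This complex is the directed union of the bar complexes of the restrictions of $L$ and $M$ to the $\C_\lambda$.
Homology commutes with directed colimits.
\end{proof}

\begin{example}\label{xmp:wdim}
Let $Q$ be any quiver.
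Each representation $M$ of the path category $kQ$ has the standard projective resolution
\[ 0\to\bigoplus_{\alpha:x\to y}P_y\otimes M(x)\to\bigoplus_x P_x\otimes M(x)\to M\to 0. \]
So $\wdim kQ\leq 1$.
This resolution is natural in $M$.
Applying it in each coordinate shows that a product of $n$ finite chains has weak dimension at most $n$.
By Lemma \ref{lem:union}, the same bound holds for a product of any $n$ totally ordered sets.
\end{example}

\subsection{Thread Quivers}
We recall the definition from \cite[Section 1]{PRY}.

\begin{definition}
A \underline{thread quiver} is a quiver $Q$, possibly infinite and possibly with oriented cycles, together with a totally ordered set $\mathcal P_\alpha$ for each arrow $\alpha$.
We think of $\mathcal P_\alpha$ as lying along $\alpha$, strictly between its source and its target.

The objects of the \underline{path category} are the vertices of $Q$ and the elements of the $\mathcal P_\alpha$.
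The morphisms have a basis of path-like elements.
Such an element is either a segment of a single arrow, or the concatenation of a final segment of an arrow, a path in $Q$, and an initial segment of an arrow.
Any of these pieces may be trivial.
Composition is concatenation.
\end{definition}

\begin{theorem}\label{thm:thread}
Let $\C$ be the path category of a thread quiver.
Then $\rpwf\C$ is hereditary and extension full.
\end{theorem}
\begin{proof}
Let $F$ be a finite subset of $\coprod_\alpha\mathcal P_\alpha$.
Let $Q_F$ be the quiver obtained by subdividing each arrow $\alpha$ at the points of $F\cap\mathcal P_\alpha$, and let $\C_F$ be the full subcategory of $\C$ on the vertices of $Q_F$.
The path-like elements between objects of $\C_F$ are exactly the paths in $Q_F$.
Thus $\C_F\cong kQ_F$, and $\wdim\C_F\leq 1$ by Example \ref{xmp:wdim}.
The $\C_F$ form a directed family with union $\C$.
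Now apply Lemma \ref{lem:union} and Proposition \ref{prop:wdim one}.
\end{proof}

\subsection{A Converse}

\begin{proposition}\label{prop:converse}
Suppose the morphism spaces of $\C$ are finite-dimensional.
The following are equivalent.
\begin{enumerate}
\item $\rpwf\C$ is hereditary.
\item Every subrepresentation of every $P_x$ is flat.
\item $\wdim\C\leq1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume (1) and let $U\subset P_x$.
Since $P_x$ is a projective object of $\rpwf\C$, we have
\[ \Ext^1_\C(U,N)\cong\Ext^2_\pwf(P_x/U,N) \tag{$*$} \]
for each pwf $N$.
By Lemma \ref{lem:duality} we get $\Tor_1^\C(L,U)=0$ for each pwf $L$.
Every representation of $\C^{\rm op}$ is the directed union of its finitely generated subrepresentations, and these are pwf.
So $U$ is flat.

Assume (2).
Then each $P_x/U$ has flat dimension at most $1$.
A finitely generated representation has a finite filtration with quotients of this form, and $\Tor$ commutes with directed unions.
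This gives (3).
Finally, (3) implies (1) by Proposition \ref{prop:wdim one}.
\end{proof}

\begin{cor}\label{cor:posets}
Let $P$ be a poset.
Then $\rpwf P$ is hereditary if and only if every closed interval $[x,y]$ is totally ordered.
\end{cor}
\begin{proof}
The subrepresentations of $P_x$ are the $k_U$, where $U$ is an upper set of elements above $x$.
Suppose all closed intervals are totally ordered.
Then two incomparable elements of $U$ have no common upper bound.
So each finitely generated subrepresentation of $k_U$ is a direct sum of projectives $P_u$.
Hence $k_U$ is flat and Proposition \ref{prop:converse} applies.

Conversely, let $u,v\in[x,y]$ be incomparable and let $U$ be the upper set they generate.
A section of the epimorphism $P_u\oplus P_v\to k_U$ would send $1\in k_U(u)$ to $(1,0)$ and $1\in k_U(v)$ to $(0,1)$.
These two elements have the same image in $k_U(y)$, so there is no section.
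The kernel is pwf, and so $\Ext^2_\pwf\neq0$ by the isomorphism $(*)$.
\end{proof}

\section{Countable Parameters}
In this section we show that extension fullness is preserved when we add countable parameters.
Fix a small $k$-linear category $\C$ such that $\rpwf\C$ is extension full, and fix a countable meet-semilattice $L$.
A representation $M$ of $\C\otimes L$ is the same as a functor $z\mapsto M_z$ from $L$ to $\Rep\C$.
It is pwf exactly when each $M_z$ is.
In this section $\Ext$ without a subscript is taken in $\Rep(\C\otimes L)$.

\subsection{Hooks}

\begin{definition}
For $A$ in $\Rep\C$ and $z\in L$, let $F_zA$ be the representation of $\C\otimes L$ that is $A$ at each $y\geq z$, with identity maps, and is $0$ elsewhere.
We set $F_\infty A=0$.
If $u>z$ or $u=\infty$ then $F_uA\subset F_zA$, and we define the \underline{hook} $H_{z,u}A=F_zA/F_uA$.
\end{definition}

When $\C=k$ and $A=k$ these are the hook modules of Botnan, Oppermann, and Oudot \cite{BOO}.

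\begin{lemma}\label{lem:hook}
Let $A$ and $N$ be pwf, let $i\geq 2$, and let $\eta\in\Ext^i(H_{z,u}A,N)$.
Then there is an epimorphism $A'\to A$ in $\rpwf\C$ such that $\eta$ pulls back to $0$ on $H_{z,u}A'$.
\end{lemma}
\begin{proof}
The functor $F_z$ is exact and is left adjoint to the exact functor $N\mapsto N_z$.
So $\Ext^j(F_zA,N)\cong\Ext^j_\C(A,N_z)$.
Putting $N_\infty=0$, we obtain an exact sequence, natural in $A$:
\[ \Ext^{i-1}_\C(A,N_u)\to\Ext^i(H_{z,u}A,N)\to\Ext^i_\C(A,N_z). \]
By Lemma \ref{lem:comparison}(2) there is a pwf epimorphism $A''\to A$ that kills the image of $\eta$ on the right.
The pullback of $\eta$ then comes from a class in $\Ext^{i-1}_\C(A'',N_u)$.
Since $i-1\geq1$, a second pwf epimorphism $A'\to A''$ kills that class.
\end{proof}

\subsection{Extension Fullness}

\begin{lemma}\label{lem:enumerate}
The elements of $L$ can be listed as $z_1,z_2,\dots$ so that each $L_j=\{z_1,\dots,z_j\}$ is closed under meets.
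\end{lemma}
\begin{proof}
A finite subset of $L$ generates a finite subsemilattice.
So $L$ is the union of finite meet-closed sets $\emptyset=S_0\subset S_1\subset\cdots$.
List the sets $S_{r+1}\setminus S_r$ one after another, each in an order that extends the partial order.
If $a$ lies in $S_{r+1}\setminus S_r$ and $b$ is listed before $a$, then $a\wedge b$ lies in $S_{r+1}$ and $a\wedge b\leq a$.
So $a\wedge b$ is listed no later than $a$.
\end{proof}

In the next proof we attach one hook for each element of $L$.
Each hook vanishes at the elements already treated, which keeps the union pwf.
The passage to the union is the argument of Auslander's lemma \cite{Auslander}.

\begin{theorem}\label{thm:countable}
If $\rpwf\C$ is extension full and $L$ is a countable meet-semilattice, then $\rpwf(\C\otimes L)$ is extension full.
\end{theorem}
\begin{proof}
\textbf{Setup.}
Let $M$ and $N$ be pwf, let $i\geq2$, and let $\xi\in\Ext^i(M,N)$.
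Choose an injective resolution $(I^\bullet,d)$ of $N$ and a cocycle $c:M\to I^i$ that represents $\xi$.
List $L$ as in Lemma \ref{lem:enumerate} and put $L_0=\emptyset$.

We construct pwf representations $0=X^0\subset X^1\subset\cdots$ with maps $f_j:X^j\to M$ and $b_j:X^j\to I^{i-1}$, each extending the previous one, such that:
\begin{enumerate}
\item $f_j$ is surjective at each element of $L_j$,
\item $X^j/X^{j-1}$ vanishes at each element of $L_{j-1}$, and
\item $db_j=cf_j$.
\end{enumerate}

\textbf{Attaching a hook.}
Suppose we have $X^{j-1}$ and let $z=z_j$.
Let $u$ be the meet of all $y\in L_{j-1}$ with $y\geq z$, or let $u=\infty$ if there are none.
In the first case $u\in L_{j-1}$ and $u>z$.
In both cases every hook $H_{z,u}A$ vanishes on $L_{j-1}$.

Let $A$ be the pullback of $M_z\to M_u\leftarrow X^{j-1}_u$, or let $A=M_z$ if $u=\infty$.
Then $A$ is pwf, and $A\to M_z$ is an epimorphism by (1).
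For a pwf epimorphism $A'\to A$, let $Y(A')$ be the pushout of
\[ X^{j-1}\longleftarrow F_uA'\longrightarrow F_zA', \]
where the left map is adjoint to $A'\to X^{j-1}_u$.
There is an exact sequence, natural in $A'$:
\[ 0\to X^{j-1}\to Y(A')\to H_{z,u}A'\to0. \]
By the definition of $A$, the map $f_{j-1}$ and the map adjoint to $A'\to M_z$ agree on $F_uA'$.
They induce a map $g_{A'}:Y(A')\to M$ that is surjective at $z$.

\textbf{Extending the cochain.}
Since $I^{i-1}$ is injective, $b_{j-1}$ extends to a map $b:Y(A)\to I^{i-1}$.
The cocycle $cg_A-db$ vanishes on $X^{j-1}$, so it defines a class in $\Ext^i(H_{z,u}A,N)$.
By Lemma \ref{lem:hook} we may choose $A'\to A$ so that the pullback of this cocycle is $db'$ for some $b':H_{z,u}A'\to I^{i-1}$.
Set $X^j=Y(A')$ and $f_j=g_{A'}$.
Let $b_j$ be the sum of the pullbacks of $b$ and $b'$ to $X^j$.
Then $b_j$ extends $b_{j-1}$ and (1)--(3) hold.

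\textbf{The union.}
Let $X=\bigcup_jX^j$ and let $f:X\to M$ be the induced map.
By (2) we have $X_{z_j}=X^j_{z_j}$, so $X$ is pwf.
By (1) the map $f$ is an epimorphism, and by (3) we have $f^*\xi=0$.
The theorem follows from Lemma \ref{lem:comparison}(2).
\end{proof}

\section{Two Continuous Parameters}
In this section we construct nonzero extensions of every degree in $\rpwf[0,1]^2$.
Fix $m\geq2$.

\subsection{A Rank Inequality}
We first bound from below the size of a trivialization.

\begin{definition}\label{def:standard}
Let $P$ be a poset, let $p_0<p_1<\cdots<p_m$ in $P$, and let $V$ be a finite-dimensional vector space.
An exact sequence
\[ 0\to N\to E_{m-1}\to\cdots\to E_0\to M\to0 \]
in $\rpwf P$ is \underline{standard with fiber $V$} along $p_0,\dots,p_m$ if its restriction to these points is as follows.
\begin{itemize}
\item $M$ is $V$ at $p_0$, $N$ is $V$ at $p_m$, and $E_i$ is $V$ at $p_i$ and $p_{i+1}$. All other values are $0$.
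\item The maps $E_i(p_i)\to E_i(p_{i+1})$ are the identity.
\item The maps $E_0(p_0)\to M(p_0)$, $E_{i+1}(p_{i+1})\to E_i(p_{i+1})$, and $N(p_m)\to E_{m-1}(p_m)$ are the identity.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:rank}
Suppose a sequence is standard with fiber $V$ along $p_0,\dots,p_m$, and let $X_\bullet$, $g$, and $\rho$ be as in Lemma \ref{lem:zero class}.
Then
\[ \dim V\leq\sum_{i=0}^{m-2}\rank\bigl(X_i(p_i)\to X_i(p_{i+2})\bigr). \]
\end{lemma}
\begin{proof}
For an element $x$ of a representation at $p_j$ and for $l\geq j$, write $x|_l$ for its image at $p_l$.
We construct subspaces $V=V_0\supset\cdots\supset V_{m-1}$ and linear maps $s_i:V_i\to X_i(p_i)$ such that, for $v\in V_i$,
\[ \text{(a)}\quad g_is_i(v)=v\in E_i(p_i) \qquad\qquad \text{(b)}\quad \partial\bigl(s_i(v)|_{i+1}\bigr)=0. \]

Let $s_0$ be a section of $X_0(p_0)\to M(p_0)=V$.
Then (a) holds because $g$ is the identity on $M$, and (b) holds because $M(p_1)=0$.

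Suppose we have $s_i$ with $i\leq m-2$.
Define
\[ V_{i+1}=\{v\in V_i: s_i(v)|_{i+2}=0\}. \]
The codimension of $V_{i+1}$ in $V_i$ is at most the rank of $X_i(p_i)\to X_i(p_{i+2})$.
By (b) and exactness at $p_{i+1}$, there is a linear map $s_{i+1}:V_{i+1}\to X_{i+1}(p_{i+1})$ with $\partial s_{i+1}(v)=s_i(v)|_{i+1}$.
Then $\partial(s_{i+1}(v)|_{i+2})=s_i(v)|_{i+2}=0$, which is (b).
The image of $g_{i+1}s_{i+1}(v)$ in $E_i(p_{i+1})$ is $(g_is_i(v))|_{i+1}=v$, which gives (a).

It remains to show $V_{m-1}=0$.
Let $v\in V_{m-1}$ and $y=s_{m-1}(v)|_m$.
By (b) we have $y=\iota(n)$ for some $n\in N(p_m)=V$.
Applying $g_{m-1}$ and (a) gives $n=v$.
Therefore
\[ v=\rho(y)=\bigl(\rho\, s_{m-1}(v)\bigr)\big|_m=0, \]
since $\rho\, s_{m-1}(v)$ lies in $N(p_{m-1})=0$.
\end{proof}

\subsection{Nested Staircases}

\begin{construction}\label{con:staircase}
For $0\leq i\leq m$ define
\[ c_i=(\lceil i/2\rceil,\lfloor i/2\rfloor),\qquad C_i=c_i+[0,1)^2,\qquad p_i=c_i+(\tfrac12,\tfrac12). \]
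The \underline{staircase} is $\Sigma=C_0\cup\cdots\cup C_m\subset[0,m]^2$.
For $i<m$ the set $R_i=C_i\cup C_{i+1}$ is a rectangle in which $C_{i+1}$ is an upper set.
So there are exact sequences $0\to k_{C_{i+1}}\to k_{R_i}\to k_{C_i}\to0$.
Splicing them gives an $m$-extension
\[ \sigma:\qquad 0\to k_{C_m}\to k_{R_{m-1}}\to\cdots\to k_{R_0}\to k_{C_0}\to0. \]
It is supported on $\Sigma$ and is standard with fiber $k$ along $p_0,\dots,p_m$.

For $0\leq i\leq m-2$ the \underline{$i$th hole} is the closed square
\[ B_i=\begin{cases} c_i+[\frac58,\frac78]\times[\frac98,\frac{11}8] & i\text{ even},\\[1mm] c_i+[\frac98,\frac{11}8]\times[\frac58,\frac78] & i\text{ odd}.\end{cases} \]
The hole $B_i$ lies in the unit cell with corner $c_i+(0,1)$ if $i$ is even, and with corner $c_i+(1,0)$ if $i$ is odd.
These cells are distinct and are not cells of $\Sigma$.
Since $p_{i+2}=p_i+(1,1)$, we obtain two properties.
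\begin{enumerate}
\item[(H1)] The holes are pairwise disjoint subsets of $[0,m]^2\setminus\Sigma$.
\item[(H2)] Every $z\in B_i$ satisfies $p_i\leq z\leq p_{i+2}$.
\end{enumerate}
\end{construction}

\begin{example}
Below is the case $m=4$.
The staircase is shaded and the holes are black.
The dashed square is the interval $[p_0,p_2]$.
\[
\begin{tikzpicture}[scale=1.5]
\foreach \x/\y/\i in {0/0/0,1/0/1,1/1/2,2/1/3,2/2/4}{
  \filldraw[fill=black!12,draw=black!55] (\x,\y) rectangle ++(1,1);
  \fill (\x+.5,\y+.5) circle[radius=.03];
  \node[anchor=north west] at (\x+.5,\y+.5) {$p_{\i}$};
}
\draw[dashed] (.5,.5) rectangle (1.5,1.5);
\fill (.625,1.125) rectangle (.875,1.375);
\fill (2.125,.625) rectangle (2.375,.875);
\fill (1.625,2.125) rectangle (1.875,2.375);
\node[anchor=east] at (.48,1.25) {$B_0$};
\node[anchor=west] at (2.4,.72) {$B_1$};
\node[anchor=east] at (1.6,2.28) {$B_2$};
\end{tikzpicture}
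\]
\end{example}

We now fill every hole with a smaller copy of the whole picture.

\begin{construction}\label{con:nested}
Fix a closed square $B\subset[0,1]^2$ with sides parallel to the axes.
For each finite word $w$ in the letters $0,\dots,m-2$ we define a closed square $B^w$ by recursion.
For the empty word, $B^{\emptyset}=B$.
Given $B^w$, let $\varphi_w(x)=sx+t$, with $s>0$ and $t\in\R^2$, be the map that takes $[0,m]^2$ onto $B^w$.
Then set $B^{wi}=\varphi_w(B_i)$.

Each $\varphi_w$ is an order isomorphism of $\R^2$.
Let $\sigma_w$ be the copy of $\sigma$ supported on $\varphi_w(\Sigma)$, and let $p^w_i=\varphi_w(p_i)$.
Writing $|w|$ for the length of $w$, define
\[ \xi_{m,B}=\bigoplus_w\sigma_w^{\oplus(|w|+1)}. \]
This is an exact sequence of representations of $[0,1]^2$.
\end{construction}

\begin{lemma}\label{lem:nested}
The terms of $\xi_{m,B}$ are pwf.
For each $w$, the sequence is standard with fiber $k^{|w|+1}$ along $p^w_0,\dots,p^w_m$.
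\end{lemma}
\begin{proof}
It is enough to see that the sets $\varphi_w(\Sigma)\subset B^w$ are pairwise disjoint.
If $w$ is a proper prefix of $w'$ then $B^{w'}\subset B^{wi}$ for some $i$, and $B^{wi}$ misses $\varphi_w(\Sigma)$ by (H1).
If neither word is a prefix of the other then $B^w$ and $B^{w'}$ are disjoint, again by (H1).
\end{proof}

\begin{proposition}\label{prop:nonzero}
The class of $\xi_{m,B}$ in $\Ext^m_\pwf$ is not zero.
\end{proposition}
\begin{proof}
For contradiction, suppose it is zero, and let $X_\bullet$ be as in Lemma \ref{lem:zero class}.
Let $w$ be any word.
By Lemmas \ref{lem:rank} and \ref{lem:nested} there is a letter $i$ such that
\[ \rank\bigl(X_i(p^w_i)\to X_i(p^w_{i+2})\bigr)\geq\frac{|w|+1}{m-1}. \]
By (H2) this map factors through $X_i(z)$ for every $z\in B^{wi}$.
Hence
\[ \sum_{l=0}^{m-1}\dim X_l(z)\geq\frac{|w|+1}{m-1}\qquad\text{for every }z\in B^{wi}. \]

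Start with the empty word and repeatedly append such a letter.
We obtain a decreasing sequence of nonempty compact squares, and these have a common point $z$.
At this point the sum $\sum_l\dim X_l(z)$ exceeds every integer.
This is impossible since each $X_l$ is pwf.
\end{proof}

\begin{theorem}\label{thm:square}
There are pwf representations $M$ and $N$ of $[0,1]^2$, both direct sums of rectangle representations, such that $\Ext^m_\pwf(M,N)\neq0$ for all $m\geq2$.
\end{theorem}
\begin{proof}
Choose pairwise disjoint closed squares $B(m)\subset[0,1]^2$ for $m\geq2$.
Let $M_m$ and $N_m$ be the right and left end terms of $\xi_{m,B(m)}$.
Then $M=\bigoplus_m M_m$ and $N=\bigoplus_m N_m$ are pwf.
The group $\Ext^m_\pwf(M_m,N_m)$ is a direct summand of $\Ext^m_\pwf(M,N)$, and it is nonzero by Proposition \ref{prop:nonzero}.
\end{proof}

\begin{remark}\label{rmk:kernel}
For $m\geq3$ these classes lie in the kernel of $\theta^m$, by Lemma \ref{lem:duality} and Example \ref{xmp:wdim}.
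So each $\xi_{m,B}$ can be trivialized, but only by representations that are infinite-dimensional somewhere.
\end{remark}

\section{Products of Chains}
In this section we combine the previous two sections to obtain the classification.

\subsection{Global Dimension}

\begin{lemma}\label{lem:retract}
Let $K$ be a subposet of $P$ that is a complete lattice in its own right.
Then there is an exact functor $r^*:\Rep K\to\Rep P$ that preserves pwf representations and whose composite with restriction to $K$ is the identity.
In particular, $\Ext^i_\pwf(M,N)$ embeds in $\Ext^i_\pwf(r^*M,r^*N)$.
\end{lemma}
\begin{proof}
Let $r(p)$ be the supremum in $K$ of $\{x\in K:x\leq p\}$.
The map $r:P\to K$ preserves order and is the identity on $K$.
Let $r^*M=M\circ r$.
Both $r^*$ and restriction are exact and preserve pwf representations, so they induce maps on Yoneda groups whose composite is the identity.
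\end{proof}

Applying this to Theorem \ref{thm:square} gives the following.

\begin{cor}\label{cor:contains square}
If $P$ has a subposet isomorphic to $[0,1]^2$, then there are $M$ and $N$ in $\rpwf P$ with $\Ext^m_\pwf(M,N)\neq0$ for all $m\geq2$.
\end{cor}

\begin{theorem}\label{thm:classification}
Let $T_1,\dots,T_n$ be totally ordered sets, each with at least two elements, and let $P=T_1\times\cdots\times T_n$.
\begin{enumerate}
\item If at most one $T_i$ is uncountable, then $\rpwf P$ is extension full and has global dimension $n$.
\item If at least two of the $T_i$ are uncountable Borel subsets of $\R$, then $\rpwf P$ has infinite global dimension.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) We may assume $T_2,\dots,T_n$ are countable, so that their product is a countable lattice.
By Example \ref{xmp:wdim} and Proposition \ref{prop:wdim one}, $\rpwf T_1$ is extension full.
By Theorem \ref{thm:countable}, so is $\rpwf P$.
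Since $\wdim P\leq n$, Lemma \ref{lem:duality} gives $\gldim\rpwf P\leq n$.

For the reverse inequality, note that $P$ contains the finite lattice $K=\{0,1\}^n$.
The simple representation at the bottom of $K$ has a minimal projective resolution, the Koszul complex, whose $i$th term is the sum of the $P_x$ over those $x$ with exactly $i$ ones.
So $\Ext^n_\pwf\neq0$ over $K$, and hence over $P$ by Lemma \ref{lem:retract}.

(2) An uncountable Borel subset of $\R$ contains a Cantor set \cite[Theorem 13.6]{Kechris}.
A Cantor set in $\R$ is order isomorphic to $\{0,1\}^{\mathbb N}$ with the lexicographic order.
Choosing a binary expansion for each number embeds $[0,1]$ in this order.
So $P$ contains a copy of $[0,1]^2$ and Corollary \ref{cor:contains square} applies.
\end{proof}

\begin{example}
The pwf representations of $\Z^n$, of $\Q^n$, and of $\R\times\Q^{n-1}$ have global dimension $n$.
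Those of $\R^n$ have infinite global dimension for all $n\geq2$.
\end{example}

\subsection{Derived Categories}
Let $\mathcal D^b_\pwf(P)$ be the full subcategory of $\mathcal D^b(\Rep P)$ whose objects have pwf cohomology.

\begin{theorem}\label{thm:derived}
In case (1) of Theorem \ref{thm:classification}, the natural functor $\mathcal D^b(\rpwf P)\to\mathcal D^b_\pwf(P)$ is a triangulated equivalence.
In case (2) it is not faithful, and there is a two-term complex in $\mathcal D^b_\pwf(P)$ that is not isomorphic in $\mathcal D(\Rep P)$ to any complex of pwf representations.
\end{theorem}
\begin{proof}
Both categories are generated, as triangulated categories, by the pwf representations.
On morphisms $M\to N[i]$ the functor is $\theta^i$.
In case (1) these maps are bijective, so the functor is an equivalence by induction on the number of nonzero cohomology objects.

In case (2), Corollary \ref{cor:contains square} gives a nonzero class in $\Ext^{n+1}_\pwf$.
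It is killed by $\theta^{n+1}$ because $\wdim P\leq n$.
So the functor is not faithful.

For the last claim we first work over $[0,1]^2$.
By Remark \ref{rmk:kernel}, $\theta^3$ is not injective.
By Lemma \ref{lem:comparison}(1), $\theta^2$ is therefore injective but not always surjective.
Choose $\eta\in\Ext^2_{[0,1]^2}(M,N)$ outside its image, and represent $\eta$ by an exact sequence $0\to N\to Y^{-1}\to Y^0\to M\to0$.
Let $Y$ be the complex $Y^{-1}\to Y^0$.
Its cohomology is pwf, and $\eta$ is, up to sign, the connecting map of its truncation triangle.

Suppose $Y$ were isomorphic in the derived category to a complex of pwf representations.
Truncating that complex to degrees $-1$ and $0$ would give a $2$-extension in $\rpwf[0,1]^2$.
Truncation triangles are functorial, so the class of this extension would be $\eta$, up to isomorphisms of the end terms.
This contradicts the choice of $\eta$.

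Finally, take $r^*Y$ as in Lemma \ref{lem:retract}.
Any complex of pwf representations isomorphic to $r^*Y$ would restrict to one isomorphic to $Y$.
\end{proof}

\end{document}
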